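\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\w}{\wedge}

\begin{document}
\title[The $\p\db$-lemma, plurigenera and Hodge numbers]{The $\p\db$-lemma and the deformation variance of plurigenera and Hodge numbers}
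\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a holomorphic family of balanced compact complex threefolds, all satisfying the $\p\db$-lemma, in which the second plurigenus jumps and the Kodaira dimension equals $0$ on a dense set and $-\infty$ elsewhere. Thus the invariance of plurigenera, now known for K\"ahler families, fails for $\p\db$-manifolds, in the lowest possible dimension and degree. The main tool is a necessary and sufficient condition for the $\p\db$-lemma on pull-backs of a twistor space. We also give two deformation equivalent balanced $\p\db$-manifolds with different Hodge numbers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The $\p\db$-lemma keeps Hodge numbers constant under small deformations. We show that this statement cannot be extended in either of two natural directions: it fails for plurigenera, and it fails for deformations in the large. The first failure occurs in a new class of threefolds, on which the $\p\db$-lemma can be decided by one cohomology group of a curve and one eigenvalue problem. Our starting point is the paper of Rao and Zhao \cite{RZ}. They extend $(p,q)$-forms along a deformation by power series, assuming only parts of the $\p\db$-lemma on the central fiber, and they ask which classes of manifolds have invariant Hodge numbers \cite[Question 1.6]{RZ}.

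A \emph{family} is a proper holomorphic submersion with connected fibers $X_t$, and $\Delta$ is a disk centered at $0$. We write $P_m(X)=h^0(X,K_X^{m})$, and $\kappa(X)$ for the Kodaira dimension. A \emph{$\p\db$-manifold} is a compact complex manifold satisfying the $\p\db$-lemma. An $n$-fold is \emph{balanced} if it has a Hermitian form $\omega$ with $d\omega^{n-1}=0$.

Plurigenera are invariant in families of surfaces \cite{Ii}, of projective manifolds \cite{Siu} and of Moishezon manifolds \cite{RT}. Siu's conjecture for K\"ahler families has recently been proved by Li, P\u aun, Wang and Zhou \cite{LPWZ}; see \cite{LW,HL} for logarithmic versions. In the opposite direction, Nakamura \cite{N} found a family of threefolds in which the plurigenera jump. There $P_1=h^{3,0}$ already jumps, so the central fiber is not a $\p\db$-manifold.

The $\p\db$-lemma is what makes the Hodge-theoretic and power series arguments work, as in \cite{Le,LRY,RZ}. It is therefore natural to ask whether it implies the invariance of all plurigenera. To our knowledge this was not known. The answer is negative.

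\begin{theorem}[= Theorem \ref{main}]\label{i-main}
There is a family $\{X_t\}_{t\in\Delta}$ of balanced $\p\db$-threefolds with the following properties.
\begin{enumerate}
\item $K_{X_0}$ has order two. For each even $m\geq2$, we have $P_m(X_0)=1$, and $P_m(X_t)=0$ for all small $t\neq0$.
\item $\kappa(X_t)=0$ on a countable dense subset of $\Delta$, and $\kappa(X_t)=-\infty$ on its complement.
\end{enumerate}
\end{theorem}

The dimension is optimal by \cite{Ii}. The degree $m=2$ is optimal because $P_1$ is a Hodge number. In higher dimensions one gets more.

\begin{corollary}[= Corollary \ref{higher}]
\begin{enumerate}
\item For $0\leq k\leq n-3$, there is a family of balanced $\p\db$-manifolds of dimension $n$ whose Kodaira dimension is $k$ on a countable dense set and $-\infty$ elsewhere.
\item For $n\geq5$, there is a family of balanced $\p\db$-manifolds of dimension $n$ in which every $P_m$ with $m\geq2$ jumps at $t=0$.
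\end{enumerate}
\end{corollary}

The threefolds come from Hitchin's free action of $G=(\Z/2)^2$ on a Ricci-flat K3 surface \cite{Hi}. The group rotates the twistor sphere $Q$, and $Q/G=\PP^1$ has three branch points $a_1,a_2,a_3$. To a nonconstant map $h:C\to\PP^1$ from a compact Riemann surface we attach a $G$-cover $\tC\to C$, a map $\phi:\tC\to Q$, and a threefold $f:X_h\to C$. Its canonical bundle is $f^*M_h$, where
\begin{equation}\label{Mh}
M_h=K_C\otimes h^*\cO(1)\otimes\cO_C(-B_h),\qquad B_h=\sum_{i=1}^3\Big\lfloor\tfrac12h^*a_i\Big\rfloor .
\end{equation}
Let $\mu$ be the area form of the round metric of curvature one on $Q$.

\begin{theorem}[= Theorem \ref{crit}]
The threefold $X_h$ satisfies the $\p\db$-lemma if and only if $H^1(C,M_h)=0$ and the equation $i\p\db\psi+\psi\,\phi^*\mu=0$ has no nonzero $G$-invariant solution on $\tC$.
\end{theorem}

Pull-backs of twistor spaces go back to Calabi \cite{Ca} and were studied by LeBrun \cite{LB} and Fei \cite{Fe}. The operator above is the one studied by Montiel and Ros \cite{MR}, and it appears on such threefolds in the work of Fei, Huang and Picard \cite{FHP}. Before the quotient by $G$ is taken, these threefolds never satisfy the $\p\db$-lemma, since the coordinate functions of the sphere solve the equation. Non-K\"ahler manifolds whose canonical bundle is flat but not torsion were constructed by Magn\'usson \cite{Ma}. Here the point is that the flat bundle moves.

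Our last result concerns Hodge numbers themselves. Two manifolds are \emph{deformation equivalent} if they are joined by a finite chain of families over connected bases.

\begin{theorem}[= Theorem \ref{large}]
In every dimension $n\geq6$ there are two deformation equivalent balanced $\p\db$-manifolds, one with $h^{2,0}=2$ and the other with $h^{2,0}=0$.
\end{theorem}

The construction uses the resonance of characters on solvmanifolds, which is familiar from \cite{N,Ka,AK}.

We should say what is not achieved. Of the two conjectures recorded in the introduction of \cite{RZ}, the duality of the pseudo-effective and movable cones has been proved by Tosatti \cite{To}. The other one, Popovici's conjecture that every $\p\db$-manifold is balanced, is not decided here. Our threefolds are not in Fujiki's class $\mathcal C$, so they also leave the following question open.

\begin{question}
Are the plurigenera locally constant at $0$ if one assumes only that $X_0$ is in Fujiki's class $\mathcal C$?
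\end{question}

By Theorem \ref{i-main}, a positive answer must use more than the $\p\db$-lemma on the fibers.

\section{A $\p\db$-criterion for pull-backs of a twistor space}

\subsection{Double complexes}
Our double complexes are bounded, carry a conjugation exchanging $\p$ and $\db$, and have finite-dimensional $\db$-cohomology. We use the following result of Deligne, Griffiths, Morgan and Sullivan.

\begin{lemma}[{\cite[5.17, 5.21]{DGMS}}]\label{dgms}
A double complex satisfies the $\p\db$-lemma if and only if its Fr\"olicher spectral sequence degenerates at $E_1$ and $H^k=F^pH^k\oplus\overline{F^{k-p+1}H^k}$ for all $p,k$.
\end{lemma}

Hence the property is preserved in both directions by a morphism that commutes with conjugation and is an isomorphism on $\db$-cohomology. By the K\"unneth formula, products of $\p\db$-manifolds are $\p\db$-manifolds. A direct sum of double complexes has the property exactly when each summand does.

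\subsection{The threefolds $X_h$}
We begin by recalling Hitchin's example.

\begin{lemma}[\cite{Hi}]
There is a Ricci-flat K3 surface $(S,g)$ with a free, isometric, orientation preserving action of $G=\{1,g_1,g_2,g_3\}\cong(\Z/2)^2$. The space $\Lambda_+$ of parallel self-dual forms has a basis $\omega_1,\omega_2,\omega_3$ with
\[
\omega_i\w\omega_j=2\delta_{ij}\,\mathrm{vol}_g,\qquad g_i^*\omega_i=\omega_i,\qquad g_i^*\omega_j=-\omega_j\quad(j\neq i).
\]
\end{lemma}

\begin{proof}
Put $(\lambda_j)=(1,2,3,-1,-2,-3)$ and define $S\subset\PP^5$ by $\sum_j\lambda_j^kz_j^2=0$ for $k=0,1,2$. By Vandermonde's determinant, every point of $S$ has at least four nonzero coordinates and $S$ is smooth.

Let $g_1$ change the signs of the last three coordinates, let $g_2$ be complex conjugation, and put $g_3=g_1g_2$. A fixed point of $g_1$ would have at most three nonzero coordinates. Fixed points of $g_2$ and $g_3$ are excluded by the equations with $k=0$ and $k=1$, respectively. The Ricci-flat metric in the hyperplane class \cite{Y} is $G$-invariant by uniqueness.

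Each $S/g_i$ has $b_1=0$, Euler number $12$ and signature $-8$, so it has $b_+=1$. Thus each $g_i$ has trace $-1$ on $\Lambda_+$, and $\Lambda_+$ is the sum of the three nontrivial characters of $G$.
\end{proof}

Identify $\Lambda_+\otimes\C$ with $\C^3$, with its bilinear dot product, and put
\[
Q=\{[x]\in\PP^2\mid x_1^2+x_2^2+x_3^2=0\}.
\]
Each $[x]\in Q$ determines a complex structure $J_x$ on $S$ for which $g$ is K\"ahler and $x=\sum x_i\omega_i$ is a holomorphic $2$-form. Its K\"ahler form is a real unit vector $\nu(x)$ with $\nu\cdot x=0$, and $\nu:Q\to S^2$ is an equivariant diffeomorphism \cite[\S3(F)]{HKLR}. The quotient of $Q$ by $G$ is the map
\[
Q\longrightarrow\PP^1=\{u_1+u_2+u_3=0\},\qquad u_i=x_i^2 .
\]
It is branched, with index two, over the points $a_i=\{u_i=0\}$.

Let $h:C\to\PP^1$ be a nonconstant holomorphic map from a compact connected Riemann surface. Let $\tC$ be the normalization of $C\times_{\PP^1}Q$, with projections $\varpi:\tC\to C$ and $\phi:\tC\to Q$. We allow $\tC$ to be disconnected. Put
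\[
\cL=\phi^*\cO_Q(-1)\subset\tC\times\C^3 .
\]
Give $Y=\tC\times S$ the almost complex structure that is the given one along $\tC$ and is $J_{\phi(c)}$ on $\{c\}\times S$. If $z$ is a coordinate on $\tC$ and $x(z)$ is a holomorphic frame of $\cL$, then $dz\w x(z)$ is a closed, nowhere vanishing $(3,0)$-form. So the structure is integrable, and $K_Y$ is the pull-back of $K_{\tC}\otimes\cL$. The diagonal action of $G$ on $Y$ is free and holomorphic, and it respects this isomorphism.

\begin{definition}
We put $X_h=Y/G$ and denote by $f:X_h\to C$ the induced map. A \emph{Jacobi function} of $h$ is a smooth $G$-invariant function $\psi:\tC\to\C$ such that $i\p\db\psi+\psi\,\phi^*\mu=0$.
\end{definition}

We regard $\nu\circ\phi$, still written $\nu$, both as a map $\tC\to\R^3$ and as a $G$-invariant $(1,1)$-form on $Y$. In $\C^3=\cL\oplus\C\nu\oplus\overline{\cL}$, the summands have types $(2,0)$, $(1,1)$ and $(0,2)$.

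Differentiating $\nu\cdot x=0$ and $\nu\cdot\nu=1$ gives $\nu_{\bar z}\in\cL$ and $\nu_z\in\overline{\cL}$. Both vectors are isotropic, and they are nonzero away from the ramification points of $\phi$. Differentiating once more gives
\[
\nu_{z\bar z}=-\rho\,\nu,\qquad\text{where}\quad\rho=\nu_z\cdot\nu_{\bar z},\quad\phi^*\mu=i\rho\,dz\w d\bar z .
\]
For a function $\psi$ on $\tC$, sorting the terms of $d(\psi\nu)$ by type yields
\begin{equation}\label{first}
\p(\psi\nu)=\psi_z\,dz\w\nu+\psi\,d\bar z\w\nu_{\bar z},\qquad
\db(\psi\nu)=\psi_{\bar z}\,d\bar z\w\nu+\psi\,dz\w\nu_z .
\end{equation}
Applying $d$ to the second identity, we obtain
\begin{equation}\label{second}
i\p\db(\psi\nu)=\big(i\p\db\psi+\psi\,\phi^*\mu\big)\w\nu .
\end{equation}

\begin{proposition}\label{basic}
The threefold $X_h$ is balanced and is not in Fujiki's class $\mathcal C$. With $M_h$ as in \eqref{Mh}, there is a $G$-equivariant isomorphism $K_{\tC}\otimes\cL\cong\varpi^*M_h$. Consequently
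\[
K_{X_h}\cong f^*M_h,\qquad P_m(X_h)=h^0(C,M_h^m).
\]
If $e:C'\to C$ is \'etale, then $M_{h\circ e}=e^*M_h$.
\end{proposition}

\begin{proof}
Let $\eta$ be a $G$-invariant area form on $\tC$. Then $\nu+\eta$ is an invariant Hermitian form on $Y$, and $(\nu+\eta)^2=2\,\mathrm{vol}_g+2\nu\w\eta$ is closed. So $X_h$ is balanced.

By \eqref{second}, the semipositive form $\phi^*\mu\w\nu$ is exact, and it is nonzero on an open set. Its pull-back to a K\"ahler modification would contradict Stokes' theorem. So $X_h$ is not in class $\mathcal C$.

Let $R$ be the ramification divisor of $\varpi$. It is reduced and lies over the points that have odd multiplicity in some $h^*a_i$. The $G$-invariant section $x_1x_2x_3$ of $\cL^{-3}$ has divisor
\[
\tfrac12\varpi^*h^*(a_1+a_2+a_3)=R+\varpi^*B_h .
\]
The sections $x_i^2$ of $\cL^{-2}$ are invariant too. Hence, equivariantly,
\[
\cL^{-3}\cong\cO(R+\varpi^*B_h),\qquad\cL^{-2}\cong\varpi^*h^*\cO(1),\qquad K_{\tC}\cong\varpi^*K_C\otimes\cO(R).
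\]
Writing $\cL=\cL^{3}\otimes\cL^{-2}$ gives $K_{\tC}\otimes\cL\cong\varpi^*M_h$. The formulas for $K_{X_h}$ and $P_m$ follow by taking invariants. The last assertion is clear from \eqref{Mh}.
\end{proof}

\subsection{The criterion}
Let $\Lambda_-$ be the space of anti-self-dual harmonic forms on $S$. Let $\Pi$ be the operator on $A^{*}(Y)$ given by harmonic projection along $S$. It commutes with $d$, with conjugation and with $G$. It also preserves types, because $g$ is K\"ahler for every $J_x$. We thus get a decomposition of double complexes
\begin{equation}\label{split}
A^{*,*}(X_h)=\mathcal A\oplus\cB\oplus\mathcal R,
\end{equation}
where $\mathcal R=(\ker\Pi)^G$ and
\[
\mathcal A=\big(A^*(\tC)\otimes(\R\oplus\Lambda_-\oplus\R\,\mathrm{vol}_g)\big)^G,\qquad
\cB=\big(A^*(\tC)\otimes\Lambda_+\big)^G .
\]

\begin{lemma}\label{reduce}
The threefold $X_h$ satisfies the $\p\db$-lemma if and only if $\cB$ does. Moreover, $H^{p,q}_{\db}(\cB)$ is dual to $H^{3-p,3-q}_{\db}(\cB)$.
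\end{lemma}

\begin{proof}
Forms in $\Lambda_-$ have type $(1,1)$ for every $J_x$. So $\mathcal A$ is the invariant part of a sum of shifted copies of $A^{*,*}(\tC)$, and it satisfies the $\p\db$-lemma.

Filter $\ker\Pi$ by the degree along $\tC$. On the graded pieces, $\db$ is, up to sign, the operator $\db_{J_{\phi(c)}}$ of the fibers. On $\ker\Pi$ this operator has the contracting homotopy $\db^*\mathbb G$, where $\mathbb G$ is Green's operator, and the homotopy depends smoothly on $c$. Hence $\mathcal R$ has no $\db$-cohomology. This proves the first assertion.

The summands in \eqref{split} are mutually orthogonal for the pairing $\int\alpha\w\beta$. So Serre duality on $X_h$ restricts to $\cB$.
\end{proof}

\begin{theorem}\label{crit}
The threefold $X_h$ satisfies the $\p\db$-lemma if and only if $H^1(C,M_h)=0$ and $h$ has no nonzero Jacobi function.
\end{theorem}

\begin{proof}
The complex $\cB$ lives in total degrees $2,3,4$. The spaces $\cB^{2,0}$, $\cB^{1,1}$ and $\cB^{0,2}$ consist of the invariant smooth sections of $\cL$, $\C\nu$ and $\overline{\cL}$. We first compute the $\db$-cohomology in total degree two.

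If $\db(\psi\nu)=0$, then $\psi\nu_z=0$ by \eqref{first}, so $\psi=0$. If $v\in\cB^{2,0}$, the coefficient of $dz\w\nu$ in $\db v$ is $v_z\cdot\nu=-v\cdot\nu_z$. Since $\cL$ and $\overline{\cL}$ pair nondegenerately, $\db v=0$ forces $v=0$. Finally, $\cB^{3,*}$ is the invariant Dolbeault complex of $K_{\tC}\otimes\cL$, so $H^{3,1}_{\db}(\cB)=H^1(C,M_h)$ by Proposition \ref{basic}. With Lemma \ref{reduce} we get
\begin{equation}\label{two}
H^{2,0}_{\db}(\cB)=H^{1,1}_{\db}(\cB)=0,\qquad H^{0,2}_{\db}(\cB)\cong H^1(C,M_h)^* .
\end{equation}

Suppose that $\cB$ satisfies the $\p\db$-lemma. Hodge symmetry and \eqref{two} give $H^1(C,M_h)=0$. If $\psi$ is a Jacobi function, then $\p(\psi\nu)$ is closed by \eqref{second}. It therefore lies in $\p\db\,\cB^{1,0}=0$, and \eqref{first} gives $\psi=0$.

Conversely, assume the two conditions. By \eqref{two} and duality, the $\db$-cohomology of $\cB$ is concentrated in total degree three. So the Fr\"olicher spectral sequence degenerates. Duality also gives, on $H^3=H^3(\cB)$,
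\[
2\dim F^2=\dim H^3=\dim F^3+\dim F^1 .
\]
By Lemma \ref{dgms}, it remains to prove that $F^3\cap\overline{F^1}=0$ and $F^2\cap\overline{F^2}=0$.

If a holomorphic $3$-form $\alpha$ is cohomologous to a closed form without $(3,0)$-part, then $\int\alpha\w\bar\alpha=0$. So $\alpha=0$, which proves the first equality.

For the second, let $\xi\in\cB^{3,0}\oplus\cB^{2,1}$ and $\xi'\in\cB^{1,2}\oplus\cB^{0,3}$ be closed and cohomologous. Write
\[
\xi-\xi'=d(v+\psi\nu+v'),\qquad v\in\cB^{2,0},\quad v'\in\cB^{0,2}.
\]
Comparing types gives $\xi-dv=\p(\psi\nu)$. The left side is closed, so $\psi$ is a Jacobi function by \eqref{second}. Thus $\psi=0$, and $\xi$ is exact.
\end{proof}

\section{Deformation variance of plurigenera}

\subsection{Strategy and main results}
Take $C$ elliptic and $\deg M_h=0$. The first condition of Theorem \ref{crit} then says only that $M_h$ is nontrivial, whereas the plurigenera detect whether $M_h$ is torsion. So there are two things to do.
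\begin{enumerate}
\item Find maps $h$ for which $M_h$ moves in $\mathrm{Pic}^0(C)$.
\item Exclude Jacobi functions at a parameter where $M_h$ has order two.
\end{enumerate}
For the first we use plane cubics with three concurrent tangents. For the second we let the cubic degenerate to a triangle and pass to an \'etale cover.

\begin{theorem}\label{main}
There is a family $\{X_t\}_{t\in\Delta}$ of balanced $\p\db$-threefolds with the following properties.
\begin{enumerate}
\item $K_{X_0}$ has order two. For each even $m\geq2$, we have $P_m(X_0)=1$, and $P_m(X_t)=0$ for all small $t\neq0$.
\item $\kappa(X_t)=0$ on a countable dense subset of $\Delta$, and $\kappa(X_t)=-\infty$ on its complement.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{higher}
\begin{enumerate}
\item For $0\leq k\leq n-3$, there is a family of balanced $\p\db$-manifolds of dimension $n$ whose Kodaira dimension is $k$ on a countable dense set and $-\infty$ elsewhere.
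\item For $n\geq5$, there is a family $\{W_t\}_{t\in\Delta}$ of balanced $\p\db$-manifolds of dimension $n$ such that, for each $m\geq2$, we have $P_m(W_0)>0$, and $P_m(W_t)=0$ for all small $t\neq0$.
\end{enumerate}
\end{corollary}

\subsection{A family of plane cubics}
Use coordinates $(y;v_1,v_2,v_3)$ with $v_1+v_2+v_3=0$ on $\PP^2$. Put $u_1=v_2-v_3$, $u_2=v_3-v_1$ and $u_3=v_1-v_2$. For $s\in\C$ consider the cubic
\[
C_s:\quad(y+sv_1)(y+sv_2)(y+sv_3)=u_1u_2u_3 .
\]
Since $C_0$ is smooth, the set $T=\{s\mid C_s\text{ is smooth}\}$ has finite complement. The point $(1;0,0,0)$ is not on $C_s$. Projection from it is a map of degree three,
\[
h_s=[u_1:u_2:u_3]:C_s\to\PP^1 .
\]
On the line $u_1=0$ the equation becomes $(y+sv_1)(y+sv_2)^2=0$, and similarly for the other two lines. Hence $h_s^*a_i=2p_i+q_i$, where
\[
p_1=(-s;-2,1,1),\qquad q_1=(2s;-2,1,1),
\]
and the other points are obtained by permuting the $v_i$. Therefore
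\[
M_s:=M_{h_s}=\cO_{C_s}(1)\otimes\cO(-p_1-p_2-p_3).
\]
This bundle has degree zero, and it is trivial exactly when $p_1,p_2,p_3$ are collinear. They are collinear for $s=0$.

For $s\neq0$, the forms $y_i=y+sv_i$ are homogeneous coordinates on $\PP^2$, and the $p_i$ are the three coordinate points. So $M_s$ is nontrivial. In these coordinates
\begin{equation}\label{triangle}
C_s:\quad y_1y_2y_3=s^{-3}(y_2-y_3)(y_3-y_1)(y_1-y_2),
\end{equation}
and $h_s$ is the projection from $(1:1:1)$.

A line bundle of degree zero has a unique unitary flat connection. Let $\chi_s:H_1(C_s,\Z)\to U(1)$ be the holonomy of $M_s$. Locally on $T$, we regard $s\mapsto\chi_s$ as a continuous map to $U(1)^2$.

\begin{lemma}\label{betti}
The map $s\mapsto\chi_s$ is open and has discrete fibers.
\end{lemma}

\begin{proof}
On the universal cover of $T$, write $\mathrm{Pic}^0(C_s)=\C/(\Z+\tau(s)\Z)$ and represent $M_s$ by a holomorphic function $b(s)$. The real coordinates of $b$ in the basis $1,\tau$, taken modulo $\Z^2$, are the coordinates of $\chi_s$ in a flat basis.

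For real $\alpha,\beta$, the holomorphic function $b-\alpha-\beta\tau$ is not identically zero. Otherwise $\chi_s$ would be constant, whereas it is trivial for $s=0$ and nontrivial for $s\neq0$. The zeros of this function are thus isolated. By Rouch\'e's theorem they persist when $(\alpha,\beta)$ is moved slightly.
\end{proof}

As $s\to\infty$, the curve \eqref{triangle} tends to the triangle $y_1y_2y_3=0$. For large $|s|$, the curve $C_s$ is a torus made of three annuli near the vertices and three annuli near the sides. The cores of these six annuli are homologous, up to sign, to one primitive class $\delta\in H_1(C_s,\Z)$.

\begin{lemma}\label{real}
There are parameters $s$, with $|s|$ arbitrarily large, such that $\chi_s$ has finite even order and $\chi_s(\delta)=\pm1$.
\end{lemma}

\begin{proof}
Let $s$ be large and purely imaginary. By \eqref{triangle}, the antiholomorphic involution
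\[
\sigma(y_1:y_2:y_3)=(\bar y_2:\bar y_1:\bar y_3)
\]
preserves $C_s$. It preserves the hyperplane class and the divisor $p_1+p_2+p_3$. Hence $\chi_s\circ\sigma_*=\overline{\chi_s}$.

The intersection of $C_s$ with a small fixed ball around $p_3$ is an annulus with core $\pm\delta$. On this annulus $\sigma$ reverses the orientation and exchanges the two boundary circles. So $\sigma_*\delta=\delta$, and $\chi_s(\delta)=\pm1$.

The characters with $\chi(\delta)=\pm1$ form two circles. By Lemma \ref{betti}, as $s$ runs through an interval of the imaginary axis, $\chi_s$ covers a nondegenerate arc of one of them. Such an arc contains characters of finite even order.
\end{proof}

\subsection{Absence of Jacobi functions}
The covers that we need have unbounded degree, so the next statement has to be uniform in the cover.

\begin{proposition}\label{nojacobi}
There is $R_0>0$ with the following property. Let $|s|>R_0$, and let $e:C'\to C_s$ be a connected cyclic \'etale cover whose monodromy along $\delta$ is trivial. Then $h_s\circ e$ has no nonzero Jacobi function.
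\end{proposition}

\begin{proof}
Suppose not. Then there are $s_j\to\infty$, covers $C'_j\to C_j:=C_{s_j}$ as in the statement, and nonzero Jacobi functions $\psi_j$ on
\[
\tC'_j=\tC_j\times_{C_j}C'_j .
\]
The cyclic deck group acts on the finite-dimensional space of Jacobi functions, so we may take $\psi_j$ to be an eigenvector. Then $|\psi_j|$ and the conformally invariant energy density $|d\psi_j|^2$ descend to $\tC_j$. Multiply the equation by $\bar\psi_j$ and integrate by parts. After normalizing $\psi_j$, we get
\begin{equation}\label{energy}
\int_{\tC_j}|\psi_j|^2\,\phi_j^*\mu=1,\qquad\int_{\tC_j}|d\psi_j|^2=2 .
\end{equation}

The map $\phi_j:\tC_j\to Q$ has degree three. Away from its branch values, define
\[
U_j(x)=\Big(\sum_{c\in\phi_j^{-1}(x)}|\psi_j(c)|^2\Big)^{1/2}.
\]
Locally $U_j$ is the norm of a smooth $\C^3$-valued function. By \eqref{energy}, $\int_QU_j^2\mu=1$ and $\int_Q|dU_j|^2\leq2$. Finite sets have zero capacity, so the $U_j$ form a bounded sequence in $W^{1,2}(Q)$. By Rellich's theorem, a subsequence converges in $L^2(Q)$ to a function $U$ of norm one.

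Each side of the triangle projects isomorphically onto $\PP^1$, and the vertices project to $a_1,a_2,a_3$. Let $\Omega_r\subset\PP^1$ be the complement of the disks of radius $r$ around the $a_i$. For fixed small $r$ and large $j$, the map $h_{s_j}$ has three disjoint holomorphic sections over $\Omega_r$, one near each side. Each section lies in an annulus with core $\pm\delta$, so it lifts to $C'_j$.

Choose $r_j\to0$ slowly enough that this holds for $r=r_j$. Pull back $\psi_j$ by the lifted sections. We obtain three $G$-invariant functions $\psi_j^1,\psi_j^2,\psi_j^3$ on the inverse image of $\Omega_{r_j}$ in $Q$. They satisfy
\[
i\p\db\psi_j^k+\psi_j^k\,\mu=0,\qquad\sum_k|\psi_j^k|^2=U_j^2,
\]
and their $W^{1,2}$-norms are bounded by \eqref{energy}.

Let $Z=\{x_1x_2x_3=0\}\subset Q$, a set of six points. By elliptic estimates, a subsequence of each $\psi_j^k$ converges smoothly on compact subsets of $Q\setminus Z$. The limits $\psi^k$ are $G$-invariant solutions of finite $W^{1,2}$-norm, and $\sum_k|\psi^k|^2=U^2$ almost everywhere. In particular one of them is nonzero.

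Since $Z$ has zero capacity, each $\psi^k$ solves the equation on all of $Q$. On the round sphere the equation says that $\psi^k$ is an eigenfunction of the Laplacian with eigenvalue $2$. So $\psi^k$ is a linear combination of $\nu_1,\nu_2,\nu_3$. These transform by the three nontrivial characters of $G$, so every $\psi^k$ vanishes. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{higher}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{real}, choose $s_0$ with $|s_0|>R_0$ such that $\chi_{s_0}$ has order $2d$ for some $d\geq1$ and $\chi_{s_0}(\delta)=\pm1$. The subgroup
\[
\Gamma=\ker\chi_{s_0}^2\subset H_1(C_{s_0},\Z)
\]
contains $\delta$ and has cyclic quotient of order $d$. The restriction of $\chi_{s_0}$ to $\Gamma$ has order exactly two.

For $t$ in a small disk $\Delta$, let $e_t:C'_t\to C_{s_0+t}$ be the cover defined by $\Gamma$. Put
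\[
h'_t=h_{s_0+t}\circ e_t,\qquad X_t=X_{h'_t},\qquad M'_t=M_{h'_t}=e_t^*M_{s_0+t}.
\]

We check that the $X_t$ form a family. The points of $(h'_t)^{-1}(a_i)$ form disjoint holomorphic sections of constant multiplicity one or two. Normalize the fiber product of $\bigcup_tC'_t$ with $Q$. Locally, this either changes nothing or extracts the square root of the equation of a section. So the curves $\tC'_t$ form a smooth holomorphic family with a holomorphic $G$-map to $Q$. We pull back the twistor space by this map and divide by $G$.

The bundle $M'_t$ has degree zero and holonomy $\chi_{s_0+t}|_\Gamma$. It has order two at $t=0$. After shrinking $\Delta$ it is nontrivial for every $t$, so $H^1(C'_t,M'_t)=0$. By Proposition \ref{nojacobi} and Theorem \ref{crit}, every $X_t$ satisfies the $\p\db$-lemma. By Proposition \ref{basic}, $X_t$ is balanced and
\[
P_m(X_t)=\begin{cases}1&\text{if }(M'_t)^m\text{ is trivial},\\0&\text{otherwise}.\end{cases}
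\]

For fixed $m$, only finitely many characters $\chi$ satisfy $\chi^m|_\Gamma=1$. By Lemma \ref{betti}, the set $\{t\mid P_m(X_t)=1\}$ is therefore discrete. It contains $0$ exactly when $m$ is even. This proves (1).

The union of these sets over all $m$ is countable. It is dense because $t\mapsto\chi_{s_0+t}$ is open and torsion characters are dense. This proves (2).
\end{proof}

\begin{remark}
The double cover of $X_0$ defined by $K_{X_0}$ is again of the form $X_h$, now with $M_h$ trivial. By Theorem \ref{crit} it does not satisfy the $\p\db$-lemma. This is why the cyclic cover argument of \cite{Le} does not apply.
\end{remark}

\begin{proof}[Proof of Corollary \ref{higher}]
For (1), multiply $X_t$ by $k$ curves of genus two and $n-3-k$ elliptic curves.

For (2), it suffices to treat $n=5$ and then multiply by elliptic curves. Let $\epsilon_t$ be the flat bundle of order two on $C'_t$ that extends $\epsilon_0=M'_0$. Let $X'_t\to X_t$ be the corresponding \'etale double cover, with involution $\vartheta$. Let $D$ be the genus three curve $w^2=z^8-1$, with the involutions
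\[
\iota(z,w)=(z,-w),\qquad\jmath(z,w)=(-z,w).
\]
Let $E$ be an elliptic curve and $\theta$ a translation of order two. The maps $(1,\iota,\theta)$ and $(\vartheta,\jmath,1)$ generate a free action of $(\Z/2)^2$ on $X'_t\times D\times E$. Let $W_t$ be the quotient. A product of invariant balanced metrics makes $W_t$ balanced.

The translation $\theta$ acts trivially on the cohomology of $E$. The $\iota$-invariant cohomology of $D$ is $H^{0,0}\oplus H^{1,1}$, and $\jmath$ acts trivially on it. By the K\"unneth formula, the natural map
\[
W_t\longrightarrow X_t\times(D/\langle\iota,\jmath\rangle)\times(E/\theta)=X_t\times\PP^1\times(E/\theta)
\]
is an isomorphism on Dolbeault cohomology. Thus $W_t$ satisfies the $\p\db$-lemma.

Let $r_m^{\pm}$ be the dimensions of the $(\pm1)$-eigenspaces of $\jmath$ on $H^0(D,K_D^m)^\iota$. For $m\geq2$, the forms
\[
z^k\,w^{-2\lfloor m/2\rfloor}(dz)^m,\qquad k=0,1,
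\]
are holomorphic and $\iota$-invariant, and they have opposite signs under $\jmath$. So $r_m^+$ and $r_m^-$ are both positive. Taking invariants gives
\[
P_m(W_t)=r_m^+\,h^0\big((M'_t)^m\big)+r_m^-\,h^0\big((M'_t)^m\otimes\epsilon_t\big).
\]
At $t=0$, the first term is positive for even $m$ and the second for odd $m$. For small $t\neq0$, both terms vanish by Lemma \ref{betti}.
\end{proof}

\section{Hodge numbers under deformations in the large}

\begin{theorem}\label{large}
In every dimension $n\geq6$ there are two deformation equivalent balanced $\p\db$-manifolds, one with $h^{2,0}=2$ and the other with $h^{2,0}=0$.
\end{theorem}

Multiplying by $\PP^{n-6}$ reduces the theorem to $n=6$. The two manifolds will be torus bundles over elliptic curves.

\subsection{A chain of three families}
Let $U=\C^5$ and let $\mathbb T=U/\Z[i]^5$, regarded as a real torus. Put
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}\oplus I_3 .
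\]
Choose a real eigenbasis $e_+,e_-,f_1,f_2,f_3$ of $A$, with eigenvalues $e^{\ell},e^{-\ell},1,1,1$, where $\ell>0$. Then $A=e^{\ell H}$ with $H=\mathrm{diag}(1,-1,0,0,0)$.

A decomposition $U=P\oplus P'$ into complex subspaces defines a complex structure on $\mathbb T$, equal to $i$ on $P$ and to $-i$ on $P'$. It commutes with multiplication by $i$. In $U\otimes_\R\C=U\oplus\overline U$, its $(1,0)$-space is $P\oplus\overline{P'}$ and its $(0,1)$-space is $P'\oplus\overline P$.

For $\operatorname{Im}\tau>0$, let $\Z^2$ act on $\C\times\mathbb T$ by
\begin{equation}\label{action}
(z,v)\mapsto(z+\ell,Av),\qquad(z,v)\mapsto(z+\tau,iv).
\end{equation}
Consider the two $A$-invariant decompositions
\[
(P_1,P_1')=\big(\langle e_+,e_-,f_3\rangle,\langle f_1,f_2\rangle\big),\qquad
(P_2,P_2')=\big(\langle f_1,f_2,f_3\rangle,\langle e_+,e_-\rangle\big).
\]
For each of them the action \eqref{action} is holomorphic. The quotients form two families $N_1(\tau)$ and $N_2(\tau)$ of $6$-folds over the upper half-plane.

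\begin{proposition}\label{bridge}
$N_1(2\pi i)$ and $N_2(2\pi i)$ are fibers of one family over $\PP^1$.
\end{proposition}

\begin{proof}
For $[a:b]\in\PP^1$ and $z\in\C$, put
\[
P=e^{\bar zH}\langle\bar ae_++\bar bf_1,\ \bar ae_-+\bar bf_2,\ f_3\rangle,\qquad
P'=e^{zH}\langle af_1+be_-,\ af_2-be_+\rangle .
\]
We claim that $U=P\oplus P'$. Apply $e^{-\bar zH}$, discard $f_3$, and set $\zeta=e^{z-\bar z}$. In the basis $e_+,e_-,f_1,f_2$, the four remaining generators have determinant
\[
\det\begin{pmatrix}\bar a&0&\bar b&0\\0&\bar a&0&\bar b\\0&b\zeta^{-1}&a&0\\-b\zeta&0&0&a\end{pmatrix}=|a|^4+|b|^4\neq0 .
\]
This proves the claim.

The space $P'\oplus\overline P$ depends holomorphically on $([a:b],z)$. It therefore defines an integrable complex structure on $\PP^1\times\C\times\mathbb T$. Since $e^{\ell H}=A$ and $e^{\pm2\pi iH}=1$, this structure is invariant under \eqref{action} for $\tau=2\pi i$. The quotient is a family over $\PP^1$. Its fibers over $[1:0]$ and $[0:1]$ are $N_1(2\pi i)$ and $N_2(2\pi i)$.
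\end{proof}

\subsection{Cohomology of the general members}
The following computation is of the kind carried out by Kasuya \cite{Ka}. Together with Proposition \ref{bridge}, it proves Theorem \ref{large}.

\begin{proposition}
For $\tau$ outside a countable set, $N_1(\tau)$ and $N_2(\tau)$ are balanced $\p\db$-manifolds, with $h^{2,0}(N_1(\tau))=2$ and $h^{2,0}(N_2(\tau))=0$.
\end{proposition}

\begin{proof}
The manifold $N=N_k(\tau)$ is a flat holomorphic torus bundle over $E=\C/(\ell\Z+\tau\Z)$. Its monodromy preserves the volume form of $\mathbb T$. Choose a smooth family $\omega_{\mathbb T}$ of flat K\"ahler forms on the fibers with this volume form, and an area form $\omega_E$ on $E$. Then
\[
(\omega_{\mathbb T}+\omega_E)^5=\omega_{\mathbb T}^5+5\,\omega_{\mathbb T}^4\w\omega_E
\]
is closed. So $N$ is balanced.

The filtration argument of Lemma \ref{reduce} shows that the forms invariant under the translations of $\mathbb T$ compute the Dolbeault cohomology of $N$. Diagonalize the monodromy on the constant forms of $\mathbb T$. This subcomplex then becomes a sum of shifted complexes $A^{*,*}(E,L_\chi)$, where $L_\chi$ is the flat line bundle of a character with
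\[
\chi(\ell)=e^{\alpha\ell},\qquad\chi(\tau)=i^{\beta},\qquad\alpha,\beta\in\Z .
\]

Such a summand has no $\db$-cohomology unless $L_\chi$ is holomorphically trivial, that is, unless $\chi(\gamma)=e^{c\gamma}$ for some $c\in\C$. In that case
\[
c\in\Z+\tfrac{2\pi i}{\ell}\Z,\qquad c\tau\in\tfrac{\pi i}{2}\Z .
\]
For $\tau$ outside a countable set this forces $c=0$, so that $\chi=1$.

For these $\tau$, the Dolbeault cohomology of $N$ is computed by $A^{*,*}(E)\otimes I^{*,*}$, where $I^{*,*}$ is the space of constant forms on $\mathbb T$ fixed by $A$ and $i$. This complex is stable under conjugation and satisfies the $\p\db$-lemma. By Lemma \ref{dgms}, so does $N$.

Multiplication by $i$ acts as $i$ on $P_k$ and as $-i$ on $\overline{P_k'}$. Hence $I^{1,0}=0$, and
\[
h^{2,0}(N)=\dim I^{2,0}=\dim\big(P_k\otimes\overline{P_k'}\big)^A .
\]
For $k=1$ the invariants are spanned by $f_3\otimes\bar f_1$ and $f_3\otimes\bar f_2$. For $k=2$ all eigenvalues of $A$ on the tensor product are $e^{\pm\ell}$, so there are no invariants.
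\end{proof}

\end{document}
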